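\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Sb}{\boldsymbol{\Sigma}}
\newcommand{\Pb}{\boldsymbol{\Pi}}
\newcommand{\Db}{\boldsymbol{\Delta}}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Cc}{\mathbb C}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\IS}{\operatorname{IS}}
\newcommand{\Poss}{\operatorname{Poss}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\tr}{\operatorname{tr}}
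\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{A c.c.c.\ construction for the
\texorpdfstring{$\Pi$}{Pi}-side\\ of the local Delfino problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(M_n\) be the canonical inner model with \(n\geq1\) Woodin
cardinals. Hoffelner has shown that \(M_n\) has a cardinal-preserving
extension with \(\CH\), \(\Sb^1_{n+3}\)-separation and a lightface
\(\Delta^1_{n+3}\) wellorder of the reals, in which all
\(\Sb^1_{n+2}\) sets are Lebesgue measurable and have the Baire
property although \(\Pb^1_{n+1}\)-determinacy fails. We give a short
proof by a c.c.c.\ forcing of size \(\aleph_1\).

A real is coded by splitting part of a definable Luzin set into
countably many sets homogeneous for the parity coloring. One
\(\Delta\)-system argument gives both the chain condition and the
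exactness of the coding. A finite-to-one labeling of the reals by
countable ordinals says where each real may be coded, and the same
labeling defines the wellorder. Of \(M_n\) we use only its Woodin
cardinals and its good wellorder.
\end{abstract}

\section{Introduction}

A projective wellorder of the reals yields a nonmeasurable set of the
same complexity. So if all \(\Sb^1_{n+2}\) sets are Lebesgue
measurable and have the Baire property, then \(\Delta^1_{n+3}\) is the
best complexity that a wellorder can have. The canonical inner model
\(M_{n+1}\) attains this bound. Its wellorder was analyzed by Steel
\cite{steel}, and its regularity comes from
\(\Pb^1_{n+1}\)-determinacy.

Woodin's twelfth Delfino problem asked whether projective determinacy
can be recovered from regularity and uniformization for the projective
sets. Friedman and Schindler \cite{fs} considered single levels, with
a wellorder in place of uniformization. The resulting local question
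is whether the combination found in \(M_{n+1}\) requires the
determinacy that holds there; see \cite[Section~1]{piside} for the
history. Hoffelner and M\"uller \cite{sigmaside} forced this
combination over \(M_n\) together with \(\Sigma\)-uniformization.
Hoffelner \cite{piside} forced it together with
\(\Sb^1_{n+3}\)-separation. We give a simpler proof of the second
result.

Boldface classes admit real parameters and lightface classes do not.
\emph{Separation} for \(\Sb^1_k\) means that for any two disjoint
\(\Sb^1_k\) sets, some \(\Db^1_k\) set contains the first and misses
the second. A \(\Delta^1_k(a)\) wellorder \(\prec\) of the reals is
\emph{good} if its order type is \(\omega_1\) and the relation
\(\IS_\prec(s,y)\), which says that the sequence
\(\langle(s)_j:j<\omega\rangle\) coded by \(s\) enumerates
\(\{z:z\preceq y\}\), is \(\Delta^1_k(a)\).

\begin{theorem}[{Hoffelner \cite[Theorem~1.1]{piside}}]\label{thm:main}
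Let \(1\leq n<\omega\). If \(M_n\) exists, then it has a set-generic
extension with the same cardinals which satisfies \(\CH\) and the
following.
\begin{enumerate}
\item The class \(\Sb^1_{n+3}\) has the separation property.
\item Some wellorder of the reals is lightface \(\Delta^1_{n+3}\), but
for no real \(a\) is there a good \(\Delta^1_{n+3}(a)\) wellorder.
\item All \(\Sb^1_{n+2}\) sets are Lebesgue measurable and have the
Baire property.
\item \(\Pb^1_{n+1}\)-determinacy is false, and for odd \(n\) so is
\(\Db^1_{n+1}\)-determinacy.
\end{enumerate}
\end{theorem}

Our proof shows in addition that the forcing can be c.c.c.\ of size
\(\aleph_1\) and that the wellorder can have order type \(\omega_1\).

\paragraph{Relation with earlier work.}
The only earlier proof known to us is the one in \cite{piside}. Its
counterpart over \(L\) is \cite{lsepwo}, and \cite{global} obtains
separation at all levels from the third on. These papers share a
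coding apparatus, which \cite{piside} imports from \cite{piunif}. It
consists of independent Suslin trees built from \(\diamondsuit\),
generic branches through them, Cohen subsets of \(\omega_1\) as coding
areas, localization to countable models, and almost disjoint coding.
Over \(M_n\) it also requires recognizing the countable levels of
\(M_n\) in generic extensions. We use none of this, and no result of
these papers enters our proof.

We do keep Hoffelner's strategy for separation
\cite{sep,reduction,sepred,piside}. Two sets are made to meet if an
allowable forcing can achieve this. Otherwise each real is placed
according to which membership remains possible. A product argument
shows that the placement is stable, and a new real marks its codes. As
in \cite{piside,fs}, regularity comes from Solovay's argument
\cite{solovay} applied to a fixed tree.

The forcing which splits a set into countably many homogeneous pieces,
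and the use of \(\CH\) to make it c.c.c., come from the theory of open
colorings \cite{ars,todorcevic}. The parity coloring is the coloring
\(c_{\min}\) studied in \cite{ggk}. Representing a real by its initial
segments is familiar from \cite{js}. Our contribution is to use these
tools for the coding and to combine them with finite-to-one labelings.

\paragraph{The forcing construction.}
First, the good wellorder of \(M_n\) gives disjoint uncountable sets
of reals \(X_{\gamma,s}\), for \(\gamma<\omega_1\) and
\(s\in2^{<\omega}\). To code \(u\) at \(\gamma\), we cover
\(\bigcup_kX_{\gamma,u\res k}\) by the branches of countably many
trees which split only at even levels. The existence of such a cover
is a \(\Sigma^1_{n+3}\) statement as it stands, so no localization is
needed.

Second, each model carries a finite-to-one map \(\ell\) from its reals
to \(\omega_1\), and \(u\) may be coded only at \(\ell(u)\). Finitely
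many codes at one place do not interfere, because a finite set of
reals is closed. The labelings of two mutually generic extensions are
amalgamated by taking their union. This replaces both the generic
coding areas and the coherent systems of wellorders in \cite{piside}.

Third, allowability is a property of a labeled model and does not
refer to an iteration leading to it. All these models lie in one
collapse extension, where allowability is defined by an ordinary
recursion.

Finally, the union of the sets \(X_{\gamma,s}\) is an uncountable
\(\Sigma^1_{n+2}\) set without a perfect subset. This refutes
\(\Pb^1_{n+1}\)-determinacy without any appeal to \(M_n^\#\).

\paragraph{Organization.}
Section~\ref{sec:ground} prepares the ground model and
Section~\ref{sec:coding} develops the coding.
Section~\ref{sec:allowable} contains the product argument. The
iteration is defined in Section~\ref{sec:iteration}, and its
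properties are checked in Section~\ref{sec:verification}.

We write \(\R=2^\omega\) and fix an injective recursive coding of
tuples. \(\WO\) is the \(\Pi^1_1\) set of codes for countable
ordinals, and \(|e|\) is the ordinal coded by \(e\). In a poset,
\(q\leq p\) means that \(q\) is stronger.

\section{Absolute trees and a definable Luzin set}\label{sec:ground}

Let \(M=M_n\) and \(\kappa=\omega_1^M\). By \cite{steel}, \(M\) is a
model of \(\ZFC\) in which there are \(n\) Woodin cardinals and the
reals have a good lightface \(\Delta^1_{n+2}\) wellorder \(<_M\). In
particular \(M\models\CH\). We use nothing else about \(M\).

Call a model \emph{small} if it is a generic extension of \(M\) by a
c.c.c.\ poset of size at most \(\kappa\). Small models have the
cardinals of \(M\) and satisfy \(\CH\). A tree \(T\in M\)
\emph{represents} a formula \(\varphi(x)\) if
\(p[T]=\{x:\varphi(x)\}\) holds in every small model. The first lemma
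is well known.

\begin{lemma}\label{lem:tree}
Every \(\Sigma^1_{n+2}\) formula is represented by a tree. Hence, if
\(N\subseteq N'\) are small, then \(\Sigma^1_{n+2}\) and
\(\Pi^1_{n+2}\) statements about reals of \(N\) are absolute between
them, and \(\Sigma^1_{n+3}\) statements pass from \(N\) to \(N'\).
\end{lemma}

\begin{proof}
Work in \(M\), and let \(\mu\) be the least measurable cardinal. Say
that \(T\) is \emph{complemented} if there is a tree \(T^*\) which
projects to the complement of \(p[T]\) in every small model. We quote
two theorems; see also \cite{steeldm}.
\begin{enumerate}
\item[(i)] If there are \(n-1\) Woodin cardinals and a measurable
cardinal above them, as there are in \(M\), then every \(\Pb^1_n\) set
is the projection of a \(\mu\)-homogeneous tree
\cite{martin,martinsteel}.
\item[(ii)] For every \(\mu\)-weakly homogeneous tree \(T\) there is a
tree which projects to the complement of \(p[T]\) in all extensions by
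posets of size less than \(\mu\) \cite{msbasis}. In particular \(T\)
is complemented.
\end{enumerate}
Complemented trees \(S,T\) with the same projection in \(M\) have the
same projection in every small model, since the emptiness of
\(p[S]\cap p[T^*]\) and of \(p[T]\cap p[S^*]\) is absolute.

We show by induction on \(j\leq n+1\) that every \(\Pi^1_j\) formula
is represented by a complemented tree. For \(j=1\) use the Shoenfield
tree. Let \(\psi(x,y)\) be \(\Pi^1_j\) with \(j\leq n\), and take a
\(\mu\)-homogeneous tree for it by~(i). This tree is complemented
by~(ii), so it represents \(\psi\) by the induction hypothesis and the
preceding remark. Moving the coordinate \(y\) to the ordinal side
gives a \(\mu\)-weakly homogeneous tree \(T\) representing
\(\exists y\,\psi\). Then \(T^*\) is complemented and represents
\(\forall y\,\neg\psi\). This completes the induction, and one more
projection handles \(\Sigma^1_{n+2}\). The second assertion follows
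from the absoluteness of wellfoundedness.
\end{proof}

\begin{lemma}\label{lem:luzin}
There is a sequence \(\langle x_\alpha:\alpha<\kappa\rangle\in M\) of
distinct reals, with range \(X\), such that
\begin{enumerate}
\item in \(M\), for every \(d\geq1\), every uncountable family of
injective \(d\)-tuples from \(X\) with pairwise disjoint ranges is
somewhere dense in \(\R^d\),
\item in every small model, the relation
``\(e\in\WO\) and \(x=x_{|e|}\)'' is lightface \(\Sigma^1_{n+2}\).
\end{enumerate}
\end{lemma}

\begin{proof}
In \(M\) let \(r_\alpha\) be the \(<_M\)-least real outside
\(\{r_\beta:\beta<\alpha\}\). Let \(x_\alpha\) be the \(<_M\)-least
real that lies in every dense open set which is \(\Sigma^0_1\) in
finitely many members of \(\{r_\beta,x_\beta:\beta<\alpha\}\). The
sets \(\R\setminus\{x_\beta\}\) are among these, so the \(x_\alpha\)
are distinct.

(1) Let \(O\subseteq\R^d\) be dense open, say \(\Sigma^0_1(r_\beta)\),
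and let \(\beta<\alpha_1<\dots<\alpha_d\). If \(d>1\), then for every
nonempty basic open \(B\subseteq\R^{d-1}\) the set
\(\{x:O_x\cap B\ne\varnothing\}\) is dense and
\(\Sigma^0_1(r_\beta)\). So the section of \(O\) at \(x_{\alpha_1}\)
is dense, and it is \(\Sigma^0_1(r_\beta,x_{\alpha_1})\). Repeating
this gives \((x_{\alpha_1},\dots,x_{\alpha_d})\in O\). The argument
also applies after permuting coordinates. Thus \(O\) contains every
injective tuple with all indices above \(\beta\). It therefore meets
every family as in~(1), and no such family is nowhere dense.

(2) For arithmetical \(\chi\), the statement that \(z\) is the
\(<_M\)-least real with \(\chi(z,p)\) has in \(M\) the
\(\Sigma^1_{n+2}\) form
\[
 \chi(z,p)\land\exists s\,\bigl[\IS_{<_M}(s,z)\land
 \forall j\,\bigl((s)_j=z\lor\neg\chi((s)_j,p)\bigr)\bigr].
\]
For \(e\in\WO\), we have \(x=x_{|e|}\) exactly when some real codes
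two sequences of length \(|e|+1\) which obey the recursion above and
of which the second ends with \(x\). Each step of the recursion has
the displayed form. So a \(\Sigma^1_{n+2}\) formula \(\sigma(e,x)\)
defines the relation in \(M\).

Write \(e\cong e'\) if the coded relations are isomorphic. The
sentence
\[
 \forall e,e',x,x'\,
 \bigl(\sigma(e,x)\land\sigma(e',x')\land e\cong e'\to x=x'\bigr)
\]
is \(\Pi^1_{n+2}\) and true in \(M\), so it holds in every small model
\(N\). If \(e\in\WO^N\), then \(e\cong e_0\) for some
\(e_0\in\WO^M\), and \(\sigma(e_0,x_{|e|})\) holds in \(N\) by
Lemma~\ref{lem:tree}. Hence
\(e\in\WO\land\exists e'\,(e'\cong e\land\sigma(e',x))\) defines the
relation in \(N\).
\end{proof}

G\"odel pairing gives a bijection
\(\pi:\kappa\times2^{<\omega}\times\kappa\to\kappa\) which is
\(\Delta^1_2\) in the codes. For \(\gamma<\kappa\),
\(s\in2^{<\omega}\) and any real \(u\), put
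\[
 X_{\gamma,s}=\{x_{\pi(\gamma,s,\eta)}:\eta<\kappa\},\qquad
 X(\gamma,u)=\bigcup_{k<\omega}X_{\gamma,u\res k}.
\]
The sets \(X_{\gamma,s}\) belong to \(M\) and partition \(X\) into
uncountable pieces. In every small model, the set \(X\) and the
relation ``\(e\in\WO\) and \(x\in X_{|e|,s}\)'' are lightface
\(\Sigma^1_{n+2}\).

\section{Tagged posets and the coding}\label{sec:coding}

For reals \(x,y\) write \(x\sim y\) if \(x=y\) or the least \(k\) with
\(x(k)\ne y(k)\) is even. A set of reals is \emph{even} if \(x\sim y\)
for all its members \(x,y\), and \emph{\(\sigma\)-even} if it is a
countable union of even sets. A tree \(S\subseteq2^{<\omega}\) is
\emph{even} if all its splitting nodes have even length. The initial
segments of the members of an even set form an even tree, and the
branches of an even tree form an even set. So \(Z\) is \(\sigma\)-even
exactly when \(Z\subseteq\bigcup_m[S_m]\) for some sequence
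\(\langle S_m:m<\omega\rangle\) of even trees.

\subsection{Tagged posets}

All models in this section are generic extensions of \(M\).

\begin{definition}
A \emph{tag} is a pair \((m,\vec y)\in\omega\times X^{<\omega}\). Two
tags \((m,\vec y)\) and \((m',\vec z)\) \emph{match} if \(m=m'\), the
tuples have the same length, and \(y_j\sim z_j\) for all \(j\). A
\emph{tagged poset} is a poset of size at most \(\kappa\) with a tag
assigned to each condition, such that any two conditions with matching
tags are compatible.

The \emph{trace} \(\tr(H)\) of a filter \(H\) is the set of reals
occurring in the tags of its members. For \(Y\subseteq X\), a
\emph{\(Y\)-extension} of a model \(N\) is a model \(N[H]\), where
\(H\) is an \(N\)-generic filter on a tagged poset of \(N\) and
\(\tr(H)\subseteq Y\). We do not require \(Y\in N\).
\end{definition}

Any countable set may replace \(\omega\) in the first coordinate of
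the tags. A tagged poset remains tagged in larger models and when
restricted below a condition.

\begin{lemma}\label{lem:iteration}
A finite-support iteration \(P\) of tagged posets, of countable
length, has a dense subset which can be tagged so that
\(\tr(G)\subseteq\bigcup_i\tr(H_i)\) for every generic \(G\). Here
\(H_i\) is the filter induced on the \(i\)-th iterand. In particular,
a \(Y\)-extension of a \(Y\)-extension of \(N\) is a \(Y\)-extension
of \(N\).
\end{lemma}

\begin{proof}
Let each iterand be carried by a subset of \(\kappa\), and view
conditions of \(P\) as finite partial functions. Call \(p\)
\emph{determined} if, for each \(i\in\dom p\), \(p(i)\) is the check
name of an ordinal and \(p\res i\) decides its tag, say as
\((m_i,\vec y_i)\). There are at most \(\kappa\) determined
conditions. They are dense, by induction on \(i=\max\dom p\):
strengthen \(p\res i\) to decide \(p(i)\) and its tag, and then to a
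determined condition of \(P_i\).

Tag a determined \(p\) by the finite list
\(\langle(i,m_i,|\vec y_i|):i\in\dom p\rangle\), for which there are
countably many possibilities, and the concatenation of the
\(\vec y_i\). Suppose the tags of \(p\) and \(p'\) match. For
\(i\in\dom p=\dom p'\), any common extension of \(p\res i\) and
\(p'\res i\) forces that \(p(i)\) and \(p'(i)\) have matching tags. So
a common extension of \(p\) and \(p'\) can be built one coordinate at
a time. The assertion on traces holds because \(p\in G\) implies
\(p(i)\in H_i\).
\end{proof}

\begin{lemma}\label{lem:preservation}
Every tagged poset of \(M\) is c.c.c., so every \(Y\)-extension \(N\)
of \(M\) is small. If \(Z\in M\) is an uncountable subset of \(X\)
which is \(\sigma\)-even in \(N\), then \(Z\cap Y\ne\varnothing\).
\end{lemma}

\begin{proof}
Work in \(M\) with a tagged poset \(Q\). Both assertions follow from
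this claim.
\begin{quote}
Let \(Z\subseteq X\) be uncountable, and for \(y\in Z\) let
\(q_y\in Q\) be a condition in whose tag \(y\) does not occur. Then
there are \(y\not\sim y'\) in \(Z\) such that \(q_y\) and \(q_{y'}\)
are compatible.
\end{quote}
Let \(F_y\) consist of \(y\) and the reals in the tag of \(q_y\).
Shrink \(Z\), keeping it uncountable, so that the \(F_y\) form a
\(\Delta\)-system whose root \(R\) misses \(Z\). List
\(F_y\setminus R\) injectively as \(\vec z_y=(z_y^0,\dots,z_y^d)\)
with \(z_y^0=y\). After shrinking again, \(d\) and the first
coordinate and length of the tag of \(q_y\) do not depend on \(y\). We
may also assume that each position of this tag holds either a fixed
element of \(R\), or \(z_y^j\) for a fixed \(j\geq1\).

By Lemma~\ref{lem:luzin}(1), the \(\vec z_y\) are dense in a box
\([s_0]\times\dots\times[s_d]\). Lengthen the strings so that
\(|s_0|\) is odd and \(|s_1|,\dots,|s_d|\) are even. Choose
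\[
 \vec z_y\in\prod_{j\leq d}[s_j{}^\frown0],\qquad
 \vec z_{y'}\in\prod_{j\leq d}[s_j{}^\frown1].
\]
Then \(y\not\sim y'\), and the tags of \(q_y\) and \(q_{y'}\) match.
This proves the claim.

An uncountable antichain could be indexed injectively as in the claim,
since each tag excludes only finitely many \(y\). So \(Q\) is c.c.c.

If the last assertion fails for an extension by \(Q\), then some
\(p\in Q\) forces that \(Z\cap\tr(\dot H)=\varnothing\) and that
\(\dot h:Z\to\omega\) has even fibers. For \(y\in Z\) choose
\(q_y\leq p\) deciding \(\dot h(y)\). Since \(q_y\) forces the reals
of its tag into the trace, \(y\) is not among them. Apply the claim to
uncountably many \(y\) for which the decided value is the same. A
common extension of \(q_y\) and \(q_{y'}\) then forces that a fiber of
\(\dot h\) is not even, a contradiction.
\end{proof}

\subsection{The coding and amoeba forcings}

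For \(Y\subseteq X\), let \(\Cc(Y)\) be the set of finite partial
functions from \(Y\) to \(\omega\) with even fibers, ordered by
reverse inclusion.

\begin{lemma}\label{lem:coding}
\(\Cc(Y)\) forces that \(Y\) is \(\sigma\)-even, and it can be tagged
using only reals from \(Y\).
\end{lemma}

\begin{proof}
Any point of \(Y\) outside the domain of a condition can be added with
an unused value. So the generic function is total, and its fibers are
even.

Given \(p\), list \(\dom p\) injectively as \(\vec y\) and choose
\(k\) such that the strings \(y_j\res k\) are distinct. Tag \(p\) by
\(\langle(y_j\res k,p(y_j)):j<|\vec y|\rangle\) and \(\vec y\).
Suppose \(q\) has a matching tag with tuple \(\vec z\). Then
\(y_i=z_j\) implies \(i=j\), so \(p\cup q\) is a function. Suppose
\(p(y_i)=q(z_j)\). If \(i=j\), then \(y_i\sim z_j\) because the tags
match. If \(i\ne j\), then \(y_i\) and \(z_j\) first differ where
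\(y_i\) and \(y_j\) do, and this place is even because
\(p(y_i)=p(y_j)\). So \(p\cup q\) is a condition.
\end{proof}

We also use the classical fact that there is a \(\sigma\)-linked poset
\(\Aa\) of size \(2^{\aleph_0}\) which adds a null Borel set covering
all null Borel sets coded in the ground model, and a meager Borel set
covering all meager ones \cite{msinternal}, \cite[Chapter~3]{bj}. A
countable finite-support product of amoeba forcings for measure and
category will do. In a small model \(\Aa\) is a tagged poset: tag each
condition by the index of a linked piece containing it and the empty
tuple. It adds a new real, since it makes the set of old reals null.

\section{Allowable states and labelings}\label{sec:allowable}

\subsection{States}

A \emph{labeling} of a small model \(N\) is a finite-to-one function
\(\ell:\R^N\to\kappa\) in \(N\) whose range is nonstationary in \(N\).
A function \(\ell\) is a \emph{fresh extension} of \(f\) if
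\(f\subseteq\ell\) and \(\ell\) sends no point outside \(\dom f\) into
\(\ran f\).

Every finite-to-one partial function \(f\in N\) from \(\R^N\) to
\(\kappa\) with nonstationary range has a fresh extension to a
labeling of \(N\). To see this, take a club disjoint from \(\ran f\),
and use \(\CH\) to map the remaining reals injectively to its isolated
points.

\begin{definition}
A \emph{state} is a triple \(w=(N_w,\ell_w,D_w)\), where \(N_w\) is an
\(X\)-extension of \(M\), \(\ell_w\) is a labeling of \(N_w\), and
\(D_w\in N_w\) is a set of reals. Put
\[
 Y_w=\bigcup_{u\in D_w}X(\ell_w(u),u).
\]
Write \(v\sqsubseteq w\) if \(\ell_v\subseteq\ell_w\),
\(D_v\subseteq D_w\), and \(N_w\) is a \(Y_w\)-extension of \(N_v\).
\end{definition}

Think of \(D_w\) as the set of reals which have been released for
coding. The relation \(\sqsubseteq\) is reflexive, and it is
transitive by Lemma~\ref{lem:iteration}.

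Let \(\lambda=(2^\kappa)^M\), and fix a
\(\Col(\omega,\lambda)\)-generic extension \(\Omega\) of \(M\). From
now on all generic filters are taken in \(\Omega\). For a small
\(N\subseteq\Omega\) we have two standard facts.
\begin{enumerate}
\item[(G)] \(\mathcal P(\kappa)^N\) is countable in \(\Omega\). So
each condition of a poset of size at most \(\kappa\) in \(N\) lies in
an \(N\)-generic filter in \(\Omega\).
\item[(H)] \(\Omega\) is a \(\Col(\omega,\lambda)\)-generic extension
of \(N\) \cite{solovay}, \cite[Chapter~26]{jech}. By homogeneity, a
statement with parameters in \(N\) holds in \(\Omega\) exactly when
\(N\) satisfies that \(\Col(\omega,\lambda)\) forces it.
\end{enumerate}
A small model \(N\) is generated over \(M\) by a subset of \(\kappa\),
so we may represent it by the set \(H(\kappa^+)^N\). Then each state
\(w\) is an element of \(N_w\). The set of states and the relation
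\(\sqsubseteq\) are definable in \(\Omega\) from parameters in \(M\).

\begin{lemma}\label{lem:realize}
Let \(v\) be a state, and let \(\mathcal K\) be a set of states
definable in \(\Omega\) from parameters in \(N_v\). Suppose
\(v\sqsubseteq w\) for some \(w\in\mathcal K\). Then \(N_v\) contains
a tagged poset \(Q\) and names \(\dot\ell,\dot D\) such that, for
every \(N_v\)-generic \(H\subseteq Q\), the triple
\(v[H]=(N_v[H],\dot\ell^H,\dot D^H)\) satisfies
\[
 v\sqsubseteq v[H]\in\mathcal K,\qquad \tr(H)\subseteq Y_{v[H]}.
\]
\end{lemma}

\begin{proof}
Take a poset and a filter \(H\) witnessing \(v\sqsubseteq w\), and
names for \(\ell_w\) and \(D_w\). The displayed assertion holds for
this \(H\). By (H) it is expressed in \(N_v[H]\) by a formula which
does not depend on \(H\). Restrict the poset below a condition forcing
this formula.
\end{proof}

\subsection{Requirements}

Fix a \(\Sigma^1_{n+3}\) formula \(U(a,x,i)\) which is universal for
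pairs: any two \(\Sb^1_{n+3}\) sets have the form
\(A_i=\{x:U(a,x,i)\}\), \(i<2\), for some real \(a\).

A \emph{list of requirements} is a sequence
\(\mathcal L=\langle(f_\xi,c_\xi,a_\xi):\xi<\alpha\rangle\) with
\(\alpha<\kappa\), where \(f_\xi\) is a labeling of some small model
and \(c_\xi,a_\xi\) are reals. Requirement \(\xi\) forbids any further
use of the values of \(f_\xi\). It also reserves the triples
\(\langle c_\xi,x,i\rangle\) for separating the pair with index
\(a_\xi\).

\begin{definition}\label{def:allowable}
Given \(\mathcal L\), we define the following in \(\Omega\), by
recursion on \(\eta\leq\alpha\) and for all states \(w\) at once.
\begin{enumerate}
\item A real \(u\in N_w\) is \emph{\(\eta\)-permitted at \(w\)} unless
\(u=\langle c_\xi,x,1-s_\xi(w,x)\rangle\) for some \(\xi<\eta\) and
\(x\in\R^{N_w}\).
\item The state \(w\) is \emph{\(\eta\)-allowable} if
\(\mathcal L\res\eta\in N_w\), every member of \(D_w\) is
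\(\eta\)-permitted at \(w\), and \(\ell_w\) is a fresh extension of
\(f_\xi\) for every \(\xi<\eta\).
\item For a \(\Sigma^1_{n+3}\) statement \(\theta\) with real
parameters, \(\Poss_\eta(w,\theta)\) means that the parameters lie in
\(N_w\) and \(N_{w'}\models\theta\) for some \(\eta\)-allowable
\(w'\sqsupseteq w\).
\item If \(\eta<\alpha\), then \(s_\eta(w,x)=1\) if
\(\Poss_\eta(w,U(a_\eta,x,1))\), and \(s_\eta(w,x)=0\) otherwise.
\end{enumerate}
\end{definition}

Clauses (1)--(3) depend only on \(\mathcal L\res\eta\). Being
permitted or allowable at rank \(\eta\) implies the same at all lower
ranks.

\begin{lemma}\label{lem:amalgam}
Let \(\eta\leq\alpha\).
\begin{enumerate}
\item Let \(w\) be a state and \(\mathcal S\) a nonempty set of
\(\eta\)-allowable states \(v\sqsubseteq w\). Suppose that \(\ell_w\)
is a fresh extension of \(\bigcup_{v\in\mathcal S}\ell_v\), and that
each \(u\in D_w\) is \(\eta\)-permitted at some \(v\in\mathcal S\).
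Then \(w\) is \(\eta\)-allowable.
\item If \(v\sqsubseteq w\) are \(\eta\)-allowable and \(\theta\) is a
\(\Sigma^1_{n+3}\) statement with parameters in \(N_v\), then
\[
 \Poss_\eta(v,\theta)\quad\Longleftrightarrow\quad
 \Poss_\eta(w,\theta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts by induction on \(\eta\).

(1) Since \(\mathcal S\) is nonempty, \(\mathcal L\res\eta\in N_w\).
Let \(\xi<\eta\). The hypotheses of~(1) also hold at rank \(\xi\), so
\(w\) is \(\xi\)-allowable. By~(2) at rank \(\xi\), we have
\(s_\xi(v,x)=s_\xi(w,x)\) for all \(v\in\mathcal S\) and
\(x\in\R^{N_v}\). It follows that every member of \(D_w\) is
\(\eta\)-permitted at \(w\).

For \(\xi<\eta\) and \(v\in\mathcal S\) we have
\(f_\xi\subseteq\ell_v\subseteq\ell_w\). Suppose
\(\ell_w(u)\in\ran f_\xi\). The freshness hypothesis gives
\(u\in\dom\ell_v\) for some \(v\in\mathcal S\). As \(v\) is
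\(\eta\)-allowable, \(u\in\dom f_\xi\). So \(\ell_w\) is a fresh
extension of \(f_\xi\).

(2) The implication from right to left is the transitivity of
\(\sqsubseteq\). Assume \(\Poss_\eta(v,\theta)\), and apply
Lemma~\ref{lem:realize} to the set of \(\eta\)-allowable states whose
model satisfies \(\theta\). By (G), choose a filter \(H\) on the
resulting poset which is generic over \(N_w\), and put \(v'=v[H]\).
Write \(N_w=N_v[G]\), where \(G\) witnesses \(v\sqsubseteq w\). Then
\(G\) and \(H\) are mutually generic over \(N_v\). Thus
\[
 N^*:=N_w[H]=N_{v'}[G],\qquad
 \R^{N_w}\cap\R^{N_{v'}}=\R^{N_v},
\]
and \(N^*\) is an \(X\)-extension of \(M\) by
Lemma~\ref{lem:iteration}.

Both \(\ell_w\) and \(\ell_{v'}\) extend \(\ell_v\), so their union is
a function. It is finite-to-one and has nonstationary range. Let
\(\ell^*\) be a fresh extension of it to a labeling of \(N^*\), and
put
\[
 w^*=(N^*,\ell^*,D_w\cup D_{v'}).
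\]
The traces of \(G\) and \(H\) lie in \(Y_w\cup Y_{v'}=Y_{w^*}\), so
\(w\sqsubseteq w^*\) and \(v'\sqsubseteq w^*\). By~(1) with
\(\mathcal S=\{w,v'\}\), the state \(w^*\) is \(\eta\)-allowable. By
Lemma~\ref{lem:tree}, \(\theta\) passes from \(N_{v'}\) to \(N^*\).
Hence \(\Poss_\eta(w,\theta)\).
\end{proof}

\section{The final iteration}\label{sec:iteration}

In \(M\) we define a finite-support iteration
\(\langle P_\alpha,\dot Q_\alpha:\alpha<\kappa\rangle\) of tagged
posets, with direct limit \(P_\kappa\). Along with it we define
\(P_\alpha\)-names for \(\ell_\alpha\), \(D_\alpha\) and a real
\(a_\alpha\), and a \(P_{\alpha+1}\)-name for a real \(c_\alpha\).
Given a generic \(G_\alpha\subseteq P_\alpha\), let \(H_\xi\) be the
filter induced on \(Q_\xi\), and put
\[
 N_\alpha=M[G_\alpha],\qquad
 w_\alpha=(N_\alpha,\ell_\alpha,D_\alpha),\qquad
 \mathcal L_\alpha=\langle(\ell_{\xi+1},c_\xi,a_\xi):\xi<\alpha\rangle.
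\]
The list \(\mathcal L_\alpha\) belongs to \(N_\alpha\), and
allowability refers to these lists. We maintain, for every generic
\(G_\alpha\), that
\begin{enumerate}
\item[(a)] \(w_\alpha\) is an \(\alpha\)-allowable state,
\item[(b)] \(w_\xi\sqsubseteq w_\alpha\) and
\(\tr(H_\xi)\subseteq Y_{w_{\xi+1}}\) for all \(\xi<\alpha\).
\end{enumerate}
By (H), each step below can be carried out inside the model at hand.
By (G), what holds for all generic filters in \(\Omega\) is forced. So
the maximum principle provides the required names.

\paragraph{Bookkeeping.}
By Lemmas~\ref{lem:iteration} and~\ref{lem:preservation}, each
\(P_\beta\) with \(\beta<\kappa\) is c.c.c.\ and has a dense subset of
size at most \(\kappa\). By \(\CH\) there are \(\kappa\) nice names
for reals over this subset. Choose the names \(\dot a_\alpha\) in the
usual way, so that each of these occurs as \(\dot a_\alpha\) for some
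\(\alpha\geq\beta\). Begin with any labeling \(\ell_0\) of \(M\) and
with \(D_0=\varnothing\).

\paragraph{Successor stages.}
Let \(\theta_\alpha\) be the \(\Sigma^1_{n+3}\) statement
\[
 \exists x\,\bigl(U(a_\alpha,x,0)\land U(a_\alpha,x,1)\bigr).
\]
Stage \(\alpha\) has two steps.
\begin{enumerate}
\item If \(\Poss_\alpha(w_\alpha,\theta_\alpha)\), use
Lemma~\ref{lem:realize} to force an \(\alpha\)-allowable state
\(v_\alpha\sqsupseteq w_\alpha\) whose model satisfies
\(\theta_\alpha\). Otherwise put \(v_\alpha=w_\alpha\).
\item Let \(D_{\alpha+1}\) be the set of \emph{all} reals which are
\(\alpha\)-permitted at \(v_\alpha\). It contains \(D_{v_\alpha}\),
and it belongs to \(N_{v_\alpha}\) by (H). Force over \(N_{v_\alpha}\)
with
\[
 \Aa\times\Cc(Y),\qquad
 Y=\bigcup_{u\in D_{\alpha+1}}X(\ell_{v_\alpha}(u),u).
\]
\end{enumerate}
Let \(Q_\alpha\) be the composition of these forcings, tagged as in
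Lemma~\ref{lem:iteration}. In \(N_{\alpha+1}\) choose a labeling
\(\ell_{\alpha+1}\) which is a fresh extension of \(\ell_{v_\alpha}\),
and a real \(c_\alpha\notin N_{v_\alpha}\).

We have \(Y_{v_\alpha}\subseteq Y=Y_{w_{\alpha+1}}\). This gives
\(v_\alpha\sqsubseteq w_{\alpha+1}\) and~(b). By
Lemma~\ref{lem:amalgam}(1) with \(\mathcal S=\{v_\alpha\}\), the state
\(w_{\alpha+1}\) is \(\alpha\)-allowable. It also meets the new
requirement: \(\ell_{\alpha+1}\) is a fresh extension of itself, and
no triple in \(D_{\alpha+1}\subseteq N_{v_\alpha}\) begins with
\(c_\alpha\). So (a) holds.

\paragraph{Limit stages.}
For a limit \(\alpha<\kappa\) put
\(D_\alpha=\bigcup_{\xi<\alpha}D_\xi\). By~(a), a value of
\(\ell_{\xi+1}\) gains no preimage at later stages. Hence
\(\bigcup_{\xi<\alpha}\ell_\xi\) is finite-to-one. Its range is a
countable union of nonstationary sets. Let \(\ell_\alpha\) be a fresh
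extension of it to a labeling of \(N_\alpha\).

Lemma~\ref{lem:iteration}, applied in \(N_\xi\) to the iteration on
\([\xi,\alpha)\), gives \(w_\xi\sqsubseteq w_\alpha\). For each
\(\eta<\alpha\), Lemma~\ref{lem:amalgam}(1) with
\(\mathcal S=\{w_\xi:\eta\leq\xi<\alpha\}\) shows that \(w_\alpha\) is
\(\eta\)-allowable. Since \(\mathcal L_\alpha\in N_\alpha\), it is
\(\alpha\)-allowable.

\paragraph{The final model.}
As a finite-support limit of c.c.c.\ posets, \(P_\kappa\) is c.c.c.,
and it has a dense subset of size \(\kappa\). Let
\(G\subseteq P_\kappa\) be generic and put
\[
 V^*=M[G],\qquad \ell=\bigcup_{\alpha<\kappa}\ell_\alpha,\qquad
 D=\bigcup_{\alpha<\kappa}D_\alpha.
\]
Then \(V^*\) is small, and each of its reals lies in some \(N_\alpha\)
and occurs among the \(a_\alpha\). As at limit stages,
\(\ell:\R^{V^*}\to\kappa\) is finite-to-one. The reals \(c_\alpha\)
are pairwise distinct and lie outside \(M\). By Lemma~\ref{lem:tree},
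a \(\Sigma^1_{n+3}\) statement true in \(V^*\) holds in \(N_\beta\)
for all sufficiently large \(\beta<\kappa\).

\section{Verification}\label{sec:verification}

\begin{lemma}\label{lem:exact}
In \(V^*\), for all \(\gamma<\kappa\) and all reals \(u\),
\[
 X(\gamma,u)\text{ is \(\sigma\)-even}
 \quad\Longleftrightarrow\quad
 u\in D\text{ and }\ell(u)=\gamma.
\]
Consequently the relation ``\(e\in\WO\), \(u\in D\) and
\(\ell(u)=|e|\)'' and the set \(D\) are lightface \(\Sigma^1_{n+3}\).
\end{lemma}

\begin{proof}
If \(u\in D\), then \(u\in D_{\alpha+1}\) for some \(\alpha\), and
stage \(\alpha\) makes \(X(\ell(u),u)\) \(\sigma\)-even.

Conversely, a sequence of even trees covering \(X(\gamma,u)\) is coded
by a real, so it lies in some \(N_\alpha\). This model is a
\(Y_{w_\alpha}\)-extension of \(M\), as \(w_0\sqsubseteq w_\alpha\).
By Lemma~\ref{lem:preservation}, each \(X_{\gamma,u\res k}\) meets
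\(Y_{w_\alpha}\). So for each \(k\), some member of \(D\) with label
\(\gamma\) extends \(u\res k\). Only finitely many members of \(D\)
have label \(\gamma\), so one of them is \(u\).

Thus the relation in question says that \(e\in\WO\) and that there is
a sequence \(\langle S_m:m<\omega\rangle\) of even trees with
\[
 \forall x\,\forall k\,
 \bigl(x\in X_{|e|,u\res k}\to\exists m\ x\in[S_m]\bigr).
\]
The displayed formula is \(\Pi^1_{n+2}\). Quantifying over \(e\)
defines \(D\).
\end{proof}

\begin{proposition}\label{prop:sep}
\(\Sb^1_{n+3}\)-separation holds in \(V^*\).
\end{proposition}

\begin{proof}
Let \(A_0,A_1\) be disjoint \(\Sb^1_{n+3}\) sets, and choose
\(\alpha\) with \(A_i=\{x:U(a_\alpha,x,i)\}\) for \(i<2\). The states
\(w_\beta\) and \(v_\beta\) with \(\beta\geq\alpha\) are
\(\alpha\)-allowable and form a chain. By Lemma~\ref{lem:amalgam}(2),
\(s_\alpha(w,x)\) has the same value \(s(x)\) at all states \(w\) of
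this chain with \(x\in N_w\). For \(i<2\) we claim that
\[
 \langle c_\alpha,x,i\rangle\in D\quad\Longleftrightarrow\quad i=s(x).
\]
If the triple is in \(D_\beta\) with \(\beta>\alpha\), then it is
\(\beta\)-permitted at \(w_\beta\), so \(i=s(x)\). Conversely, let
\(\beta>\alpha\) and \(x\in N_\beta\). Since the \(c_\xi\) are
distinct, \(\langle c_\alpha,x,s(x)\rangle\) is \(\beta\)-permitted at
\(v_\beta\), and so it belongs to \(D_{\beta+1}\).

By the claim and Lemma~\ref{lem:exact}, the set \(B=\{x:s(x)=0\}\) and
its complement are both \(\Sigma^1_{n+3}(c_\alpha)\). If \(x\in A_1\),
then \(U(a_\alpha,x,1)\) holds in \(N_\beta\) for large \(\beta\), and
so \(s(x)=1\). Thus \(B\) misses \(A_1\).

Suppose \(x\in A_0\) and \(s(x)=1\). Take \(\beta>\alpha\) with
\(N_\beta\models U(a_\alpha,x,0)\). There is an \(\alpha\)-allowable
\(w\sqsupseteq w_\beta\) with \(N_w\models U(a_\alpha,x,1)\). By
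Lemma~\ref{lem:tree}, \(N_w\models\theta_\alpha\). As
\(w\sqsupseteq w_\alpha\), we have
\(\Poss_\alpha(w_\alpha,\theta_\alpha)\). So stage \(\alpha\) made
\(\theta_\alpha\) true, and it remains true in \(V^*\). This
contradicts \(A_0\cap A_1=\varnothing\). Hence \(A_0\subseteq B\).
\end{proof}

Separation for \(\Sb^1_k\) is incompatible with reduction for
\(\Sb^1_k\), and hence with uniformization for \(\Sb^1_k\)
\cite[Exercise~4B.12]{moschovakis}. So
\(\Sb^1_{n+3}\)-uniformization fails in \(V^*\).

\begin{proposition}\label{prop:wo}
In \(V^*\) the reals have a lightface \(\Delta^1_{n+3}\) wellorder of
type \(\omega_1\), and they have no good \(\Delta^1_{n+3}(a)\)
wellorder for any real \(a\).
\end{proposition}

\begin{proof}
Let \(\hat x=\langle\bar0,x,0\rangle\), where \(\bar0\) is the
constant zero real. No \(c_\xi\) equals \(\bar0\), so \(\hat x\) is
always permitted and belongs to \(D\). Put
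\[
 x\prec y\quad\Longleftrightarrow\quad
 \ell(\hat x)<\ell(\hat y)\ \lor\
 \bigl(\ell(\hat x)=\ell(\hat y)\land x<_{\mathrm{lex}}y\bigr).
\]
Since \(\ell\) is finite-to-one, \(\prec\) is a wellorder of type
\(\omega_1\). By Lemma~\ref{lem:exact}, quantifying existentially over
codes for \(\ell(\hat x)\) and \(\ell(\hat y)\) gives a lightface
\(\Sigma^1_{n+3}\) definition of \(\prec\). The complement is defined
by \(x=y\lor y\prec x\), so \(\prec\) is \(\Delta^1_{n+3}\).

By Addison's theorem \cite[Section~5A]{moschovakis}, a good
\(\Delta^1_{n+3}(a)\) wellorder implies
\(\Sb^1_{n+3}\)-uniformization, which fails in \(V^*\).
\end{proof}

\begin{proposition}\label{prop:reg}
All \(\Sb^1_{n+2}\) sets of \(V^*\) are Lebesgue measurable and have
the Baire property.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tree}, such a set has the form
\(A=\{z:T_{a,z}\text{ is illfounded}\}\), where \(T_{a,z}\) is a
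section of a tree \(T\in M\) and \(a\) is a real of some \(N_\alpha\).
In \(N_\alpha\), let the Borel set \(B\) represent the Boolean value
of ``\(T_{a,\dot z}\) is illfounded'' in the random algebra, where
\(\dot z\) names the random real. If \(z\in V^*\) is random over
\(N_\alpha\), then \(z\in B\) exactly when \(T_{a,z}\) is illfounded
in \(N_\alpha[z]\), that is, exactly when \(z\in A\). The factor
\(\Aa\) at stage \(\alpha\) ensures that almost every real of \(V^*\)
is random over \(N_\alpha\). So \(A\mathbin\triangle B\) is null. The
same argument with Cohen reals gives the Baire property.
\end{proof}

\begin{proposition}\label{prop:det}
\(\Pb^1_{n+1}\)-determinacy is false in \(V^*\), and for odd \(n\) so
is \(\Db^1_{n+1}\)-determinacy.
\end{proposition}

\begin{proof}
By the unfolded perfect set game, \(\Pb^1_{n+1}\)-determinacy implies
that every uncountable \(\Sb^1_{n+2}\) set has a perfect subset
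\cite[Section~27]{kanamori}. In \(V^*\) the set \(X\) is uncountable
and \(\Sigma^1_{n+2}\). Let \(S\) be a perfect tree, say
\(S\in N_\alpha\). The canonical homeomorphism from \(2^\omega\) onto
\([S]\) sends \(c_\alpha\) to a branch outside \(N_\alpha\). Since
\(X\subseteq M\), we have \([S]\not\subseteq X\).

For odd \(n\), Moschovakis's theorem
\cite[Theorem~6C.5]{moschovakis} derives
\(\Sb^1_{n+3}\)-uniformization from \(\Db^1_{n+1}\)-determinacy. We
have seen that this uniformization fails in \(V^*\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The model \(V^*\) is small, so it has the cardinals of \(M_n\) and
satisfies \(\CH\). Clauses (1)--(4) are
Propositions~\ref{prop:sep}--\ref{prop:det}.
\end{proof}

\begin{remark}
The Woodin cardinals were used only in Lemma~\ref{lem:tree}. For
\(n=0\) and \(M=L\), that lemma holds by the Shoenfield tree. So the
same proof gives a c.c.c.\ extension of \(L\) with boldface
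\(\Sb^1_3\)-separation and a lightface \(\Delta^1_3\) wellorder, a
combination obtained in \cite{lsepwo}.
\end{remark}

\section*{Use of AI}

The proof and the text of this paper were produced by the AI system
Claude (Anthropic). They have not been refereed or formally verified.

\end{document}
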